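\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}

\title{Exact instantons for wormhole creation by electric and magnetic fields
in Kaluza-Klein gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhunushaliev and Singleton suggested that parallel electric and magnetic fields could inflate virtual wormholes of 5D Kaluza-Klein gravity, with an unknown probability. We construct exact instantons for this process in 5D vacuum gravity. The ratio of the two fields is arbitrary, and the wormhole carries independent electric charge, magnetic charge and spin. We prove that the solutions have no curvature or conical singularities on or between their horizons, and we compute their action exactly. The known actions for Einstein-Maxwell wormholes and for Kaluza-Klein monopoles are a special case and a limit. For weak fields and slow spin, the action is lower than in four dimensions unless the two charges are equal in magnitude.
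\end{abstract}

\maketitle

\section{Introduction}

In Kaluza-Klein gravity the electromagnetic field is part of the geometry, and it comes with a scalar that measures the size of the fifth dimension. A strong-gravity process driven by electromagnetic fields may therefore distinguish five dimensions from four. Dzhunushaliev and Singleton \cite{ds} proposed one such process: parallel fields with $E\approx H$ and $E>H$ promote a handle of the spacetime foam to a classical wormhole (WH) with dyonic mouths. They postulated a ``piecewise compactification'' to attach a 5D throat to a 4D exterior, and they left the probability of the process undetermined.

Exact results for related processes come from instantons. In Einstein-Maxwell theory the WH instanton and its action are known \cite{gs,ggs,hhr}, as are electric \cite{hr,brown} and rotating \cite{astorino} versions. In Kaluza-Klein theory, Dowker \emph{et al.} \cite{dgkt,dggh,dggh2} treated a magnetic charge in a magnetic field. Their family contains an instanton for monopole pairs, but none for WHs. Theories with several gauge fields, each carrying one kind of charge, were treated in \cite{composite}.

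Two recent works supply related Lorentzian solutions. Ma, Li and L\"u \cite{mll} placed a nonaccelerating Kerr black hole in independent Kaluza-Klein electric and magnetic fields. V\'azquez-Poritz \cite{vp} found accelerating, rotating dyons in STU supergravity, which contains Kaluza-Klein theory. Without gauging, these dyons are pulled by a cosmic string. To our knowledge, neither a regular instanton nor a creation exponent has been obtained for Kaluza-Klein dyons with unequal charges.

In this paper we obtain both, for an arbitrary ratio $E/H$ and with spin included. Only the 5D vacuum equations are used, so no piecewise compactification is needed.

\section{Flux tube and black hole solutions in 5D gravity}

We first recall the 4D result used for comparison. We set $\hbar=c=1$ and write $G$ for the 4D Newton constant. Charges are lengths and fields are inverse lengths. An Einstein-Maxwell WH of charge $\hat q$ is created in a field $\hat B$ with action \cite{ggs}
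\begin{equation}
I_4=\frac{4\pi\hat q^2}{G}\,\frac{(1-\hat q\hat B)^2}{1-(1-\hat q\hat B)^4}.
\label{I4}
\end{equation}
By duality this also covers charges $(Q,P)$ parallel to fields $(E,H)$, with $\hat q^2=P^2+Q^2$ and $\hat B^2=E^2+H^2$.

In five dimensions we write $ds^2=e^{-4\phi/\sqrt3}(dx^5+2A)^2+e^{2\phi/\sqrt3}ds_4^2$, where $x^5$ has period $2\pi r_0$. Areas refer to $ds_4^2$. All our metrics have the form
\begin{equation}
ds^2=\lambda_{ab}(dx^a+N^adt)(dx^b+N^bdt)
+\frac{e^{2\gamma}(d\rho^2+dz^2)-\rho^2dt^2}{4\tau},
\label{metric}
\end{equation}
where $x^a=(\varphi,x^5)$, $\varphi$ has period $2\pi$, $\tau=\det\lambda$, and all functions depend on $\rho\ge0$ and $z$. With $*d\rho=dz$ and $*dz=-d\rho$, define
\begin{equation}
d\omega_a=-\frac{2\tau}{\rho}\lambda_{ab}*dN^b,\qquad
\chi=\begin{pmatrix}\lambda+\omega\omega^T/\tau&\ \omega/\tau\\ \omega^T/\tau&\ 1/\tau\end{pmatrix}.
\label{chi}
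\end{equation}
The matrix $\chi$ is symmetric, positive and unimodular. The vacuum equations are equivalent to \cite{maison}
\begin{equation}
d(\rho*\chi^{-1}d\chi)=0,\qquad
\partial\gamma=-\frac{i\rho}{8}\tr(\chi^{-1}\partial\chi)^2,\qquad
\partial\equiv\partial_z+i\partial_\rho .
\label{eom}
\end{equation}
They are invariant under $\chi\to g^T\chi g$ for constant $g\in SL(3,\mathbb R)$. We need two known solutions.

\begin{enumerate}
\item \textbf{\textit{The external field.}} This is the static dyonic flux tube \cite{ivashchuk,mll}. In Rindler coordinates, with $X_0=\varpi^2$,
\begin{align}
ds^2={}&\frac{h_H}{h_E}\Big[dx^5+\frac{HX_0(1+E^2X_0/2)}{h_H}d\varphi+E\zeta^2dt\Big]^2
+\frac{X_0}{h_H}d\varphi^2\nonumber\\
&+h_E(d\varpi^2+d\zeta^2-\zeta^2dt^2).
\label{tube}
\end{align}
Here $h_E=1+E^2X_0+E^2H^2X_0^2/4$, and $h_H$ follows from $E\leftrightarrow H$. The constants $E,H$ are the fields on the axis. Put $\rho=2\varpi\zeta$ and $z-z_*=\varpi^2-\zeta^2$, with $z_*$ arbitrary. Then $e^{2\gamma_0}=\varpi^2/(\varpi^2+\zeta^2)$ and
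\begin{equation}
\chi_0=g^T\diag(X_0,1,X_0^{-1})\,g,\qquad
g=\begin{pmatrix}1&H&-EH/2\\0&1&-E\\0&0&1\end{pmatrix}.
\label{g}
\end{equation}
Up to conventions, $g$ is the transformation of Ref.~\cite{mll}.

\item \textbf{\textit{The extremal dyon}} \cite{rl}. For spin $G|J|<|PQ|$ its mass and area are
\begin{equation}
GM=\tfrac12\big(|P|^{2/3}+|Q|^{2/3}\big)^{3/2},\qquad
\mathcal A_{\rm ext}=8\pi\sqrt{P^2Q^2-G^2J^2}.
\label{dyon}
\end{equation}
For $P=Q$ and $J=0$ its throat is the infinite flux tube considered in Ref.~\cite{ds}.
\end{enumerate}

\section{The basic result}

We look for a solution (\ref{metric}) whose boundary $\rho=0$ is divided at
\[
z_1=0,\qquad z_2=L,\qquad z_3=L+\ell .
\]
In order of increasing $z$, the four intervals are the outer axis, the horizon of a mouth, the inner axis and the acceleration horizon. On the outer axis $\partial_\varphi$ vanishes and $\omega_a=0$. On the inner axis $\partial_\varphi-4P\partial_5$ vanishes and
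\begin{equation}
\omega_5=-4Q,\qquad \omega_\varphi-2P\omega_5=8GJ .
\label{charges}
\end{equation}
These conditions say that the magnetic and electric fluxes through the mouth are $4\pi P$ and $4\pi Q$. They also say that $J$ is the Komar integral of $\partial_\varphi-2P\partial_5$, the mean of the two axial vectors. Two copies of a slice $t=\text{const}$, glued along both horizons, form a space with a handle.

We use the standard semiclassical prescription at fixed charges and spin \cite{hhr,hr,brown,bm}. The instanton is obtained by $t\to-it$. The spatial metric and its momentum stay real. The shift $N^a$ is a Lagrange multiplier and becomes imaginary, like the electrostatic potential in four dimensions. The two horizons must have the same surface gravity, which we normalize to one. The creation rate is proportional to $e^{-I}$, where
\begin{equation}
I=2\pi\mathcal E-\frac{\Delta\mathcal A+\mathcal A}{4G}.
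\label{Idef}
\end{equation}
Here $\mathcal A$ is the area of the WH throat. The boost energy $\mathcal E$ and the acceleration horizon area $\Delta\mathcal A$ are measured relative to (\ref{tube}).

To state the result, put $J_\pm=8(PQ\pm GJ)$ and
\begin{align}
U&=1-4PH+\tfrac12EHJ_+,& p&=\frac{EJ_+-4P}{U},& j_+&=\frac{J_+}{U},\nonumber\\
V&=1-4QE+\tfrac12EHJ_-,& q&=\frac{HJ_--4Q}{V},& j_-&=\frac{J_-}{V}.
\label{UV}
\end{align}
Equivalently,
\begin{equation}
g\,(1,-4P,-J_+)^T=U(1,p,-j_+)^T,\qquad
(-J_-,-4Q,1)\,g^{-1}=V(-j_-,q,1).
\label{flags}
\end{equation}
Multiplying these two relations gives $j_++j_-=pq$. We abbreviate $S_u=\sinh u$ and $C_u=\cosh u$.

\medskip\noindent\textbf{Theorem.} \textit{Let $E,H,P,Q,J$ be real, with $4P/r_0$ an integer. Suppose that $U,V>0$, $UV<1$ and $pq\ne0$.}

\textit{(i) There is exactly one solution, with $u,v,L,\ell>0$ and $\alpha,\beta$ real, of}
\begin{gather}
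\tanh u\,\tanh v=UV,\qquad \cosh\alpha\cosh\beta=C_uC_v,\label{s1}\\
L\sinh\alpha\cosh\alpha=j_+C_uS_v,\qquad L\sinh\beta\cosh\beta=j_-S_uC_v,\label{s2}\\
\ell=q^2S_u^2C_u^2+\ell_q=p^2S_v^2C_v^2+\ell_p,\label{s3}
\end{gather}
\textit{where $\ell_q=L(S_u^2\cosh^2\!\alpha+C_u^2\sinh^2\!\beta)$ and $\ell_p=L(S_v^2\cosh^2\!\beta+C_v^2\sinh^2\!\alpha)$.}

\textit{(ii) Equation (\ref{sol}) below defines a vacuum metric with the four intervals and the charges described above. It approaches (\ref{tube}) at infinity. It is smooth on and between the horizons, with no conical singularities or closed timelike curves there. Both surface gravities equal one.}

\textit{(iii) The throat has area $\pi L$, and the action is}
\begin{equation}
\boxed{\,I=\frac{\pi}{8G}\Big[q^2\sinh^2u+p^2\sinh^2v+2L(\sinh^2\alpha+\sinh^2\beta)\Big].}
\label{I}
\end{equation}

\noindent\textbf{Corollary.} \textit{If in addition $G|J|\le|PQ|$, then}
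\begin{equation}
(UV)^2I_0\le I\le I_0,\qquad
I_0=\frac{\pi}{8G}\,\frac{\big(|p|^{2/3}+|q|^{2/3}\big)^3}{1-(UV)^2}.
\label{bounds}
\end{equation}
\textit{In particular, let $PQ\neq0$ and $PH+QE>0$, and scale $(E,H)$ to zero at fixed $P,Q,J$. Then the hypotheses of the theorem eventually hold, and}
\begin{equation}
I=\frac{\pi\big(|P|^{2/3}+|Q|^{2/3}\big)^3}{4G\,(PH+QE)}+O(1).
\label{weak}
\end{equation}

\section{A detailed derivation}

\subsection{The parameters}

Write $\nu=UV$. For fixed $u,v>0$, let $\Psi$ be the maximum of
\begin{equation}
j_+C_uS_v\tanh\alpha+j_-S_uC_v\tanh\beta
\label{Psi}
\end{equation}
subject to $\ln(\cosh\alpha\cosh\beta)\le\ln(C_uC_v)$. In the variables $(\tanh\alpha,\tanh\beta)$ this is a nonzero linear function on a compact, strictly convex set. The maximum is therefore attained at one boundary point, which is characterized by (\ref{s2}) with a Lagrange multiplier $L>0$. Hence $\Psi=L(\sinh^2\alpha+\sinh^2\beta)$.

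The derivatives of $\ln C_u$ and $\ln S_u$ with respect to $\ln\tanh u$ are $S_u^2$ and $C_u^2$. The envelope theorem then gives $\partial\Psi/\partial\ln\tanh u=\ell_q$ and $\partial\Psi/\partial\ln\tanh v=\ell_p$. Thus (\ref{s3}) says precisely that
\begin{equation}
\Phi=q^2S_u^2+p^2S_v^2+2\Psi
\end{equation}
is stationary along the curve $\tanh u\tanh v=\nu$.

Parametrize this curve by $\tanh^2u=\nu e^s$ and $\tanh^2v=\nu e^{-s}$. The function
\[
y=1-(C_uC_v)^{-2}=2\nu\cosh s-\nu^2
\]
is log-convex, because $yy''-y'^2=\nu^2(4-\tanh^2u-\tanh^2v)>0$. The boundary of the constraint set is
\[
\tanh^2\alpha=\sigma y,\qquad \tanh^2\beta=\frac{(1-\sigma)y}{1-\sigma y},\qquad 0\le\sigma\le1 .
\]
Therefore
\[
\Psi=\max_\sigma\sqrt{\frac{\nu y}{1-y}}
\left[|j_+|e^{-s/2}\sqrt\sigma+|j_-|e^{s/2}\sqrt{\frac{1-\sigma}{1-\sigma y}}\right].
\]
Sums, products and positive powers preserve log-convexity. Expanding $1/(1-y)$ and $1/(1-\sigma y)$ in geometric series shows that $\Psi$ is a maximum of convex functions of $s$. The other terms of $\Phi$ are strictly convex, and their sum diverges at both ends of the curve. So $\Phi$ has exactly one stationary point, its minimum. This proves (i), and shows that the right side of (\ref{I}) equals $(\pi/8G)\min\Phi$.

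\subsection{The metric}

We use a soliton ansatz in the tradition of Refs.~\cite{bz,bmaison}. Closely related matrix formulas appear in \cite{cv,dkm}. We verify the field equations directly.

Put $c=\tanh\alpha$, $d=-\tanh\beta$, $\bar c=1/\cosh\alpha$ and $\bar d=1/\cosh\beta$, so that $\bar c\bar dC_uC_v=1$. With indices $0,\dots,3$, define
\begin{equation}
K=\begin{pmatrix}
cC_uS_v+dS_uC_v&-\bar dC_v&-\bar cS_v&dC_uC_v+cS_uS_v\\
\bar cC_u&0&c&\bar cS_u\\
\bar dS_u&d&0&\bar dC_u\\
cC_uC_v+dS_uS_v&-\bar dS_v&-\bar cC_v&cS_uC_v+dC_uS_v
\end{pmatrix}.
\end{equation}
It satisfies $K^T\eta K=-\eta$ with $\eta=\diag(-1,1,-1,1)$. This is immediate at $u=v=0$, and $u,v$ enter through boosts in the $03$ plane acting on the right and on the left.

Let $\Pi=\diag(0,1,1,1)$, $D=\diag(1,z-z_1,z-z_2,z-z_3)$ and $\Gamma=\Pi KD-DK\Pi$. The matrix $\Gamma$ is constant: $\Gamma_{00}=0$, and for $k,l\ge1$,
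\[
\Gamma_{0l}=-K_{0l},\qquad\Gamma_{k0}=K_{k0},\qquad\Gamma_{kl}=(z_k-z_l)K_{kl}.
\]
Expanding its determinant and using (\ref{s2}) gives
\begin{align*}
\det\Gamma&=\bar c^2\bar d^2\ell z_3-L\ell(C_uC_v+cdS_uS_v)^2+Lz_3(S_uS_v+cdC_uC_v)^2\\
&=\bar c^2\bar d^2\Big\{(\ell-\ell_q)(\ell-\ell_p)-\big[S_uC_uS_vC_v(j_++j_-)\big]^2\Big\}.
\end{align*}
This vanishes by (\ref{s3}). The Schur complement
\[
\Sigma_{kl}=\Gamma_{kl}-\Gamma_{k1}\Gamma_{0l}/\Gamma_{01}-\Gamma_{k0}\Gamma_{1l}/\Gamma_{10}
\]
has $\Sigma_{22}=\Gamma_{20}\Gamma_{02}\,pq\ne0$, so it has rank one. Hence $\Gamma=a^Tb$, where $a,b$ are the $3\times4$ matrices of rank three with columns
\begin{equation}
a_k=\Big(\frac{\Gamma_{k1}}{\Gamma_{01}},\frac{\Sigma_{k2}}{p\Gamma_{02}},\Gamma_{k0}\Big)^T,\qquad
b_l=\Big(\Gamma_{0l},\frac{\Sigma_{2l}}{q\Gamma_{20}},\frac{\Gamma_{1l}}{\Gamma_{10}}\Big)^T .
\end{equation}
In particular,
\begin{align}
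a_0^T&=(1,0,0),& a_1^T&=\bar cC_u(0,0,1),& a_2^T&=\bar dS_u(-j_-,q,1),\nonumber\\
b_0^T&=(0,0,1),& b_1^T&=\bar dC_v(1,0,0),& b_2^T&=\bar cS_v(1,p,-j_+).
\label{ab}
\end{align}

Let $R_k=\sqrt{\rho^2+(z-z_k)^2}$ and define
\begin{gather*}
\Lambda=\diag\Big(1,\frac{z+R_1}2,\frac{z-z_2-R_2}2,\frac{z-z_3-R_3}2\Big),\qquad\bar\Lambda=D-\Lambda,\\
Z=\Lambda-K\bar\Lambda K^{-1}\Pi,\qquad W=K\Lambda-\bar\Lambda K\Pi,\qquad F=Z^{-1}W .
\end{gather*}
The solution is
\begin{equation}
\chi=g^T\hat\chi g,\qquad \hat\chi\,b=a\,\eta F,\qquad e^{2\gamma}=\frac{\det Z}{R_1R_2R_3}.
\label{sol}
\end{equation}
The seed $\hat\chi$ may be locally equivalent to a member of the family in \cite{vp}. We do not use such an equivalence, and we claim no novelty for the local form of the seed.

\medskip\noindent\textbf{Lemma 1.} \textit{Wherever $\rho>0$ and $\det Z\neq0$, the matrix $\hat\chi$ is well defined, symmetric and unimodular, and (\ref{eom}) holds.}

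\smallskip\noindent\textit{Proof.} We first treat the index $0$ like the others. Take a finite $z_0$, and let $\Lambda_0,\bar\Lambda_0=(z-z_0\pm R_0)/2$. Then
\[
\Lambda\bar\Lambda=-\rho^2/4,\qquad
\tfrac\rho2*d\Lambda=\Lambda\,d\bar\Lambda,\qquad
\tfrac\rho2*d\bar\Lambda=\bar\Lambda\,d\Lambda .
\]
Let a prime denote conjugation by $K$, as in $\Lambda'=K\Lambda K^{-1}$. Set $\mathsf Z=\Lambda-\bar\Lambda'$, $\mathsf W=\Lambda'-\bar\Lambda$ and $\mathsf F=\mathsf Z^{-1}\mathsf W$. The difference $\Xi=\mathsf W-\mathsf Z$ is constant, and
\[
\mathsf W\Lambda=\Lambda'\mathsf Z,\qquad \mathsf W\bar\Lambda'=\bar\Lambda\mathsf Z .
\]
It follows that $\det\mathsf F=1$ and
\[
d(\Lambda\mathsf Z^{-1})=\mathsf W^{-1}(\Lambda'd\bar\Lambda'-\bar\Lambda\,d\Lambda)\mathsf Z^{-1}
=\tfrac\rho2\,\mathsf W^{-1}(*d\mathsf Z)\mathsf Z^{-1}.
\]
Since $\mathsf F^{-1}d\mathsf F=-\mathsf W^{-1}d\mathsf Z\,\mathsf Z^{-1}\Xi$, the form $\rho*\mathsf F^{-1}d\mathsf F$ is exact. So $\mathsf F$ solves the first equation in (\ref{eom}).

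For the second equation put $\kappa=i\rho/2$, $Y=\kappa(\Lambda-\kappa)^{-1}$ and $\bar Y=\kappa(\bar\Lambda'-\kappa)^{-1}$. Then $\Delta\equiv\partial\mathsf Z=Y-\bar Y$, and
\[
\kappa\mathsf Z^{-1}=-\bar Y\Delta^{-1}Y,\qquad
\kappa\mathsf W^{-1}=-(1+\bar Y)\Delta^{-1}(1+Y).
\]
Also $\bar Y$ is conjugate to $-1-Y$, and $\kappa\,\partial\ln\det(\Lambda-\bar\Lambda)=\tr Y(1+Y)$. Therefore
\[
\tr(\mathsf F^{-1}\partial\mathsf F)^2
=\frac{\tr(1+Y+\Delta\bar Y\Delta^{-1})^2}{\kappa^2}
=\frac2\kappa\,\partial\ln\frac{\det(\Lambda-\bar\Lambda)}{\det\mathsf Z}.
\]
This is the second equation, with $e^{2\gamma}=\det\mathsf Z/\det(\Lambda-\bar\Lambda)$. Moreover $\eta\Xi$ and $\eta\mathsf Z$ are symmetric, so $\Xi^T\eta\mathsf F=\eta\Xi+\eta\Xi(\eta\mathsf Z)^{-1}\eta\Xi$ is symmetric.

Now let $z_0\to-\infty$ with $\mathcal N=\diag(|z_0|,1,1,1)$. Locally uniformly, together with all derivatives,
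\[
\mathsf Z\mathcal N^{-1}\to Z,\qquad \mathsf WK\mathcal N^{-1}\to W,\qquad
\mathcal N^{-1}\Xi K\mathcal N^{-1}\to\Gamma .
\]
Constant left and right factors do not affect (\ref{eom}). So $F$ solves (\ref{eom}) with $\gamma$ as in (\ref{sol}), $\det F=\det K$, and $\Gamma^T\eta F$ is symmetric.

Let $n$ span $\ker\Gamma=\ker b$, and put $m=D^{-1}KDn$. The equation $\Gamma n=0$ gives $\Pi m=K\Pi n$. This shows that $m$ is constant, and that $Zm-Wn=Dm-KDn=0$. Thus $Fn=m$, and the symmetry of $\Gamma^T\eta F$ gives $a\eta m=0$. Up to constant factors, $\hat\chi$ is therefore the map $\mathbb R^4/n\to\mathbb R^4/m$ induced by $F$. It solves (\ref{eom}) with the same $\gamma$ and has constant determinant. It is symmetric because $b^T\hat\chi b=\Gamma^T\eta F$.

To find the determinant, go to $\rho=0$, $0<z<L$. There $\bar\Lambda=0$, and $\hat\chi$ is the rational matrix $\mathcal M(z)$ given by
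\begin{equation}
\mathcal Mb=a\eta D^{-1}KD,\qquad b^T\mathcal Mb=\Pi\eta D+DK^T\Pi\eta D^{-1}KD .
\label{M}
\end{equation}
Let $z\to\infty$ in these formulas. The entries $\mathcal M_{12}$ and $\mathcal M_{22}$ stay bounded, $\mathcal M_{23}=O(1/z)$, and
\[
\mathcal M_{11}\sim z,\qquad \mathcal M_{13}\to-K_{00},\qquad \mathcal M_{33}\sim(1+K_{00}^2)/z .
\]
Hence $\det\mathcal M=\mathcal M_{22}(\infty)$. Apply the second formula in (\ref{M}) to the vector $b_2-(K_{02}/K_{01})b_1=\bar cS_v(0,p,-j_+)^T$. This gives
\[
\bar c^2S_v^2p^2\mathcal M_{22}(\infty)
=-L-Ld^2\frac{K_{02}^2}{K_{01}^2}+z_3\frac{\bar c^2}{C_v^2}
=\frac{\bar c^2}{C_v^2}(\ell-\ell_p).
\]
By (\ref{s3}), $\det\hat\chi=1$. \hfill$\square$

\subsection{Absence of singularities}

\noindent\textbf{Lemma 2.} \textit{$\det Z>0$ for all $\rho>0$.}

\smallskip\noindent\textit{Proof.} Put $\mu_k=2|\bar\Lambda_k|/\rho$ and $\xi=\mu_1\mu_2$. From the definitions,
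\[
\frac{2L}{\rho}=\frac{(\mu_1+\mu_2)(1-\xi)}{\xi},\qquad
\frac{2\ell}{\rho}=\frac{(\mu_2-\mu_3)(1+\mu_2\mu_3)}{\mu_2\mu_3}.
\]
So $\xi<1$ and $\mu_3<\mu_2$. Dividing the two relations gives
\begin{equation}
\frac{\ell}{L}(1-\xi)\mu_3=(\mu_2-\mu_3)\frac{\mu_1+\xi\mu_3}{\mu_1+\mu_2}\le\mu_2-\mu_3 .
\label{geo}
\end{equation}

Let $K_3$ be $K$ without its zeroth row and column, and let $\Theta=\diag(\mu_1,\mu_2,-\mu_3)$. Then $\det Z=\Lambda_1\Lambda_2\Lambda_3T$, where $\Lambda_1\Lambda_2\Lambda_3>0$ and $T=\det(1-\Theta K_3\Theta K_3^T)$. With $f_c=1-c^2\xi$ and $f_d=1-d^2\xi$, the Cauchy-Binet formula gives
\begin{align}
T={}&(f_c+\bar c^2C_v^2\mu_2\mu_3)(f_d+\bar d^2C_u^2\mu_2\mu_3)
+\mu_1\mu_3(\bar c^2S_u^2f_d+\bar d^2S_v^2f_c)\nonumber\\
&+\bar c^2\bar d^2\mu_1\mu_3^2\big[S_u^2S_v^2\mu_1+(S_u^2C_v^2+C_u^2S_v^2)\mu_2\big]
-(1-\xi)\mu_3^2(K_{33}^2-\xi K_{00}^2).
\label{T}
\end{align}

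Let $\Omega=\bar cC_v+\bar dC_u$. Since $f_c,f_d\ge1-\xi$, the Cauchy-Schwarz inequality shows that the first term is at least $(1-\xi)\mu_2\mu_3\Omega^2$.

By (\ref{s3}), $\ell/L$ exceeds both $S_u^2/\bar c^2$ and $S_v^2/\bar d^2$. Hence $K_{33}^2\le\Omega^2\ell/L$. Also
\[
K_{33}^2-K_{00}^2=(\bar d^2-\bar c^2)(C_u^2-C_v^2)\le\Omega^2 .
\]
These bounds and (\ref{geo}) give
\[
\mu_3(K_{33}^2-\xi K_{00}^2)=\mu_3\big[(1-\xi)K_{33}^2+\xi(K_{33}^2-K_{00}^2)\big]\le\mu_2\Omega^2 .
\]
So the first and last terms of (\ref{T}) have a nonnegative sum, and the other two terms are positive. \hfill$\square$

\medskip
For $k=1,2$ we have $K_{kk}=0$. As $z\to z_k$ within $(0,L)$, Eq.~(\ref{M}) therefore gives
\begin{equation}
\mathcal M=\frac{a_ka_k^T}{|z-z_k|}+O(1),\qquad
\mathcal Mb_k=O(z-z_k),\qquad b_k^T\mathcal Mb_k\sim|z-z_k| .
\label{poles}
\end{equation}
Near $z_1$, $\mathcal M$ is thus positive on a two-dimensional subspace. Its determinant is one, so it is positive definite. By continuity $\chi$ is positive definite for all $\rho>0$. Hence (\ref{metric}) is a smooth Lorentzian vacuum metric there, and $t$ is a time function.

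\subsection{The axes and the horizons}

Near an interior point of a boundary interval, ``smooth'' will mean smooth in $(\rho^2,z)$. Near $z_k$ it will mean smooth in $x_+^2=|\Lambda_k|$ and $x_-^2=|\bar\Lambda_k|$. In the latter coordinates $\rho=2x_+x_-$ and $d\rho^2+dz^2=4R_k(dx_+^2+dx_-^2)$. The matrices $Z$ and $W$ are smooth in this sense.

On the mouth horizon, $\det Z=\Lambda_1\Lambda_2\Lambda_3=R_1R_2R_3$. On the acceleration horizon, (\ref{T}) gives $\det Z=(\bar c\bar dC_uC_v)^2R_1R_2R_3=R_1R_2R_3$. So $\chi$ is smooth and $\gamma=0$ on both open intervals. By (\ref{chi}), $N^a$ is smooth there and constant on each. Both are therefore regular Killing horizons with surface gravity $e^{-\gamma}=1$.

Label the outer axis by $k=1$ and the inner axis by $k=2$. Let $\epsilon$ be $\rho^2$ near an interior point of an axis. Near an endpoint, let it be whichever of $x_\pm^2$ vanishes on the axis. On the two axes, (\ref{T}) reduces respectively to
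\[
(f_c+\bar c^2S_u^2\mu_1\mu_3)(f_d+\bar d^2S_v^2\mu_1\mu_3),\qquad
(f_c+\bar c^2C_v^2\mu_2\mu_3)(f_d+\bar d^2C_u^2\mu_2\mu_3).
\]
Both are positive. Together with the horizon values, this shows that $\det Z/\epsilon$ is smooth and nonzero on each axis, endpoints included.

On axis $k$, the function $\Lambda_k$ and all $\bar\Lambda_l$ with $l\ne k$ vanish. Since $K_{kk}=0$, column $k$ of both $Z$ and $W$ is divisible by $\epsilon$. Thus $F=\mathcal D^{-1}F_1\mathcal D$, where $F_1$ is smooth and $\mathcal D$ multiplies the $k$th coordinate by $\epsilon$. Using the symmetry of $\hat\chi$ and $a_k^Tb_k=0$, we obtain
\[
\hat\chi=\frac{f}{\epsilon}\,a_ka_k^T+\text{smooth},\qquad b_k^T\hat\chi b_k=O(\epsilon),
\]
with $f$ smooth. We have $f>0$ on the axis, since otherwise Hadamard's inequality would force $\det\hat\chi\to0$.

Now use (\ref{chi}), (\ref{flags}) and (\ref{ab}). They show that $\lambda$, $\omega$ and $\tau/\epsilon>0$ are smooth. On the outer axis $\omega=0$, and on the inner axis $\omega=(-J_-,-4Q)$, which is (\ref{charges}). Also $\lambda_{ab}w^b=O(\epsilon)$, where $w=(1,0)$ on the outer axis and $w=(1,-4P)$ on the inner one.

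The first field equation contains the integrability condition for
\[
dN^a=\frac{\rho}{2\tau}\lambda^{ab}*d\omega_b .
\]
At an axis, the term of order $\rho^{-3}$ in that condition forces $w^a\omega_a=\text{const}+O(\epsilon^2)$. It follows that $N^a$ is smooth up to the axes and their endpoints. The coefficient $e^{2\gamma}/\tau$ is smooth and positive at interior points of the axes, and so is $R_ke^{2\gamma}/\tau$ at the endpoint $z_k$.

It remains to exclude conical singularities. On an axis, the equation for $\partial_z\gamma$ reduces to $2\partial_z\gamma=\partial_z\ln(\tau\lambda_{ab}w^aw^b)$. So the cone angle is constant along the axis, and we may compute it on the mouth horizon near $z_k$. By (\ref{poles}), the metric transverse to the axis there is, to leading order,
\[
\frac{\mathsf a_k^2\,dz^2}{4|z-z_k|}+\frac{|z-z_k|}{\mathsf b_k^2}\,d\varphi^2,\qquad
\mathsf a_k=(g^Ta_k)_3,\quad \mathsf b_k=(g^{-1}b_k)_1 .
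\]
The orbits of $w$ close with period $2\pi$ because $4P/r_0$ is an integer. Regularity therefore requires $\mathsf a_k\mathsf b_k=1$. By (\ref{s1}),
\[
\mathsf a_1\mathsf b_1=\bar c\bar dC_uC_v=1,\qquad
\mathsf a_2\mathsf b_2=\frac{\bar c\bar dS_uS_v}{UV}=1 .
\]

\subsection{The asymptotic region and the action}

Put $z=r\cos\theta$, $\rho=r\sin\theta$, $X=\Lambda_1$ and $\mu=1/\mu_1=\cot(\theta/2)$. For $k=2,3$,
\begin{equation}
\frac{\mu_k}{\mu}=\frac{\bar\Lambda_k}{X}=1-\frac{2z_k}{R_k+r+z_k}=1-\frac{z_k}{r}+O(r^{-2}).
\label{ratio}
\end{equation}
These ratios are analytic in $(1/r,\cos\theta)$ near $1/r=0$, for all $0\le\theta\le\pi$. Expanding (\ref{T}) in $1-\xi=L/r+O(r^{-2})$ gives
\[
T=T_uT_v+\frac Lr(1+\mu^2)\Big(\frac{\sinh^2\alpha}{C_u^2}+\frac{\sinh^2\beta}{C_v^2}\Big)
+(1+\mu^2)^2O(r^{-2}),
\]
where $T_u=[1+\mu_3(S_u^2\mu_1+C_u^2\mu_2)]/C_u^2$. Since $e^{2\gamma}=T/\prod_k(1+\mu_k^2)$, we find
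\begin{gather}
e^{2\gamma}=\frac Xr\Big[1-\frac{2z_*}{r}\sin^2\frac\theta2+O(r^{-2})\Big],\label{gam}\\
2z_*=z_3(\tanh^2u+\tanh^2v)-L\Big(\frac{\sinh^2\alpha}{C_u^2}+\frac{\sinh^2\beta}{C_v^2}\Big).
\label{zs}
\end{gather}
The right side of (\ref{gam}) is also the expansion of $e^{2\gamma_0}$ for the background centered at this $z_*$. With that choice, $\delta\gamma\equiv\gamma-\gamma_0=O(r^{-2})$.

Next let $\mathcal S=\diag(1,X,r,r)$, and let $e_k$ be the standard basis of $\mathbb R^4$. By (\ref{ratio}), $Z\mathcal S^{-1}$ and $W\mathcal S^{-1}$ are analytic in $(1/r,\cos\theta)$. By (\ref{gam}) their determinants tend to $\pm1$. We also have
\begin{align*}
Ze_0&=e_0,& We_1&=(X-\bar\Lambda)Ke_1=XK_{01}e_0+O(X/r),\\
We_0&=Ke_0,& Ze_1&=K(X-\bar\Lambda)K^{-1}e_1=XK_{10}Ke_0+O(X/r).
\end{align*}
Hence $Fe_1=XK_{01}e_0+\mathcal S^{-1}O(X/r)$ and $F^{-1}e_1=XK_{10}e_0+\mathcal S^{-1}O(X/r)$. In components,
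\begin{align*}
\hat\chi_{11}&=X[1+O(1/r)],&\hat\chi_{12}&=O(X/r^2),&\hat\chi_{13}&=O(1/r),\\
(\hat\chi^{-1})_{33}&=X[1+O(1/r)],&(\hat\chi^{-1})_{23}&=O(X/r^2).
\end{align*}
Together with $\det\hat\chi=1$ and $X_0=X[1+O(1/r)]$, these give
\[
\hat\chi=\mathcal X(1+h)\mathcal X,\qquad \mathcal X=\diag(X_0^{1/2},1,X_0^{-1/2}),\qquad h=O(1/r),
\]
uniformly in $\theta$. So $\chi$ approaches $\chi_0$, which completes the proof of (ii).

The bulk Hamiltonian of the metrics (\ref{metric}) is
\[
\frac1{16G}\int\rho\Big[2(\partial_\rho^2+\partial_z^2)\gamma+\tfrac14\tr(\chi^{-1}\nabla\chi)^2\Big]d\rho\,dz ,
\]
and it vanishes on solutions. The energy is the surface term that cancels the boundary term in its variation \cite{rt}:
\begin{equation}
\mathcal E=-\frac1{16G}\lim_{r\to\infty}\int_0^\pi
\Big[2\rho\,\partial_r\delta\gamma-2\delta\gamma\,\partial_r\rho+\frac\rho2\,\psi\,\partial_r\ln X_0\Big]r\,d\theta ,
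\label{energy}
\end{equation}
where $\psi=h_{11}-h_{33}$. Terms quadratic in the deviations vanish in the limit. A shift of $z_*$ by $\delta z_*$ changes both $2\pi\mathcal E$ and $\Delta\mathcal A/4G$ by $\pi\,\delta z_*/4G$. So $I$ does not depend on the choice (\ref{zs}).

With that choice the first two terms of (\ref{energy}) do not contribute. Write $\psi=\psi_1(\theta)/r+O(r^{-2})$. Linearizing the second equation in (\ref{eom}) at fixed $0<\theta<\pi$ gives
\[
\partial\,\delta\gamma=-\frac{i\rho}{4}\,(\partial\ln X_0)\,\partial\psi+O(r^{-3}).
\]
The left side is $O(r^{-3})$, so $\partial(\psi_1/r)=0$. Since $\psi_1$ is real, it vanishes. Therefore $\mathcal E=0$.

By (\ref{metric}), a horizon segment with $\gamma=0$ has area $\pi\,\Delta z$. Thus $\mathcal A=\pi L$, $\Delta\mathcal A=\pi(z_*-z_3)$ and
\[
I=\frac{\pi}{4G}(\ell-z_*)
=\frac{\pi}{8G}\Big[\frac{z_3+L\sinh^2\alpha}{C_u^2}+\frac{z_3+L\sinh^2\beta}{C_v^2}-2L\Big].
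\]
By (\ref{s3}), the first fraction equals $q^2S_u^2+L(1+\sinh^2\alpha+\sinh^2\beta)$. The second is the same with $p^2S_v^2$ in place of $q^2S_u^2$. This gives (\ref{I}) and proves the theorem. \hfill$\square$

\subsection{Bounds and limiting cases}

\noindent\textit{Proof of the corollary.} If $G|J|\le|PQ|$, then $|j_+|+|j_-|=|pq|$. Choosing $|\alpha|=u$ and $|\beta|=v$ in (\ref{Psi}) gives $\Psi\ge|pq|S_uS_v$, while $\Psi\le|pq|C_uC_v$ because $|\tanh|<1$. Hence
\[
(|q|S_u+|p|S_v)^2\le\Phi\le(|q|C_u+|p|C_v)^2 .
\]
For positive $x_1,x_2$, H\"older's inequality gives
\[
(|q|x_1+|p|x_2)^2(x_1^{-2}+x_2^{-2})\ge(|p|^{2/3}+|q|^{2/3})^3,
\]
with equality when $(x_1/x_2)^3=|p/q|$. On the curve $\tanh u\tanh v=\nu$ we have
\[
S_u^{-2}+S_v^{-2}\le\nu^{-2}-1,\qquad C_u^{-2}+C_v^{-2}\ge1-\nu^2 .
\]
Recall that $I=(\pi/8G)\min\Phi$. The first inequality gives the lower bound in (\ref{bounds}). The second gives the upper bound when $\Phi$ is evaluated at $(C_u/C_v)^3=|p/q|$.

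For weak fields, $1-(UV)^2=8(PH+QE)$, $p=-4P$ and $q=-4Q$, each up to a relative error of first order in the fields. This gives (\ref{weak}). \hfill$\square$

\medskip
Three cases can be compared with known results.
\begin{enumerate}
\item \textbf{\textit{Equal charges and fields.}} Let $P=Q$, $E=H$, $J=0$ and $0<2PH<1$. The solution of (\ref{s1})--(\ref{s3}) is $u=v=\alpha=\beta$, with $\tanh u=(1-2PH)^2$ and $L=q^2/2$. Then
\[
I=\frac{8\pi P^2}{G}\,\frac{(1-2PH)^2}{1-(1-2PH)^4}.
\]
This is exactly (\ref{I4}), with $\hat q^2=2P^2$ and $\hat q\hat B=2PH$.

\item \textbf{\textit{Monopoles.}} Let $E=J=0$, $0<4PH<1$ and $Q\to0$. We always have $\Phi>p^2\nu^2/(1-\nu^2)$, and at fixed $u$ we have $\Phi\to p^2S_v^2$. Taking $u$ large shows that
\[
I\to\frac{2\pi P^2}{G\,[1-(1-4PH)^2]} .
\]
For $4P=r_0$ this is the monopole pair action of Refs.~\cite{dggh,dggh2}.

\item \textbf{\textit{Weak fields.}} Equation (\ref{weak}) is the Schwinger exponent $\pi M^2/\mathcal F$, with the mass (\ref{dyon}) and the force $\mathcal F=(PH+QE)/G$. Equations (\ref{s1}) and (\ref{s2}) also give $L^2\tanh\alpha\tanh\beta=j_+j_-UV$. For $G|J|<|PQ|$, both $|\alpha|$ and $|\beta|$ diverge as $UV\to1$. The throat area then tends to $\mathcal A_{\rm ext}$.
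\end{enumerate}

\section{Conclusion}

We have constructed regular instantons for the creation of dyonic WHs by parallel electric and magnetic fields in 5D vacuum gravity. Their action (\ref{I}) supplies the exponent of the probability left open in Ref.~\cite{ds}. The instantons do not require $E>H$, $E\approx H$ or any minimum field strength. In weak fields the cross section of the WH is fixed by its charges and spin.

The result also shows where a signal of the fifth dimension lies. For weak fields parallel to the charges and $J=0$, Eqs.~(\ref{I4}) and (\ref{weak}) give
\[
\frac{I}{I_4}\to\frac{\big(|P|^{2/3}+|Q|^{2/3}\big)^3}{4(P^2+Q^2)} .
\]
This ratio lies between $1/4$ and $1$, and it equals $1$ only when $|P|=|Q|$. For equal charges and equal fields, the case favored in Ref.~\cite{ds}, the 5D and 4D actions agree exactly. A test based on the exponent must therefore move away from that case.

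The effect is far too small to observe. Since $|P|\ge r_0/4$, the leading term of (\ref{weak}) is at least $\pi r_0/(16G\sqrt{E^2+H^2})$. This exceeds $10^{42}$ if $r_0$ is at least the Planck length and the fields are no stronger than the critical field of QED.

The identification of $e^{-I}$ with a rate is the usual semiclassical assumption. We have not computed the one-loop prefactor, counted negative modes or compared these instantons with other decay channels of the external field.

\end{document}
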